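\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\CC}{\mathcal{C}}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\title[The number of equilibria of equal charges and equal masses]{Twisted polygons and the number of equilibria of equal charges and equal masses}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that, for every large $n$, the Newtonian $n$-body problem with equal masses has at least
\[ 2^{c\sqrt n} \]
central configurations in $\R^3$, counted up to similarity and relabelling of the bodies.

The same construction applies to Thomson's problem. It gives at least $2^{c\sqrt N}$ non-congruent Coulomb equilibria of $N$ equal charges on the two-sphere, for $N$ in a sequence with gaps $O(N^{1/4})$. A second construction gives at least $2^{N^{1/3}/\log^2N}$ equilibria for every large $N$. Exponential growth, which numerical experiments suggest for Thomson's problem, remains open.
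\end{abstract}
\maketitle

\section{Introduction}
\subsection{Equal charges on a sphere}
A problem going back to Thomson's model of the atom \cite{Thomson} asks how $N$ equal charges arrange themselves on the unit sphere $S^2\subset\R^3$. Their energy is
\[ E(x_1,\ldots,x_N)=\sum_{i<j}\frac1{|x_i-x_j|}, \]
and an \emph{equilibrium} is a critical point of $E$ on $(S^2)^N$. Minimizing $E$ is difficult in practice because equilibria seem to be extremely numerous. This leads to the question:
\begin{equation}\label{q:intro}
\emph{``How many equilibria do $N$ equal charges on a sphere have?''}
\end{equation}

We regard a configuration as an unlabelled set, and we denote by $\T_N$ the number, possibly infinite, of congruence classes of equilibria. Erber and Hockney \cite{EH} observed numerically that already the number of local minima appears to grow exponentially. Later experiments support this, both for minima \cite{CGS,AFDLV} and for all equilibria \cite{AFDLV}.

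The closest rigorous result in the literature is due to Cl\'ement and Steinerberger \cite{CS}. They replace the sphere by a flat torus and the Coulomb potential by $|x-y|^{-s}$, with an exponent $s$ growing at least like a multiple of $\log N$, and they obtain $e^{c\sqrt N}$ critical points for infinitely many $N$. In that regime the interaction is dominated by nearest neighbours.

Here we treat the Coulomb potential on the sphere itself. We show in Corollary \ref{cor:thomson} that
\begin{equation}\label{eq:intro1} \T_N\geq 2^{c\sqrt N} \end{equation}
along a sequence of integers with gaps $O(N^{1/4})$, and in Theorem \ref{thm:allN} that
\begin{equation}\label{eq:intro2} \T_N\geq 2^{N^{1/3}/\log^2N} \end{equation}
for all large $N$.

The equilibria behind \eqref{eq:intro1} consist of $k$ regular $m$-gons on circles of latitude. Each polygon is either in a standard position or twisted by $\pi/m$, so the configuration spells a binary word of length $k$. Polygons of different kinds can pass through each other at finite energy. Hence minimizing the energy among configurations with a prescribed word need not give an equilibrium. Instead we minimize over all words, and add to the energy the edit distance from a target word. At a minimizer, every polygon is almost optimally placed in the field of the others. A potential-theoretic argument then separates the polygons by at least $c/k$ in Mercator coordinates (Proposition \ref{prop:sep}). When $m/k$ is a large constant, this makes the minimizer a true equilibrium whose word is close to the target.

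This construction needs $N$ to have a suitable divisor. For \eqref{eq:intro2} we keep only the reflection in the equator. Two large polygons then create a channel along the equator, and a word is written inside it with single charges and mirror pairs.

\begin{remark}
These bounds answer \eqref{q:intro} only in part. They fall short of exponential growth, and we do not claim that the equilibria constructed here are local minima of $E$.
\end{remark}

\subsection{Equal masses in space}
Distinct points $x_1,\ldots,x_n\in\R^3$ carrying equal masses, with centre of mass at the origin, form a \emph{central configuration} if for some $\lambda>0$
\[ \sum_{j\neq i}\frac{x_i-x_j}{|x_i-x_j|^3}=\lambda x_i,\qquad i=1,\ldots,n. \]
Exactly one rescaling gives $\lambda=n$. Thus similarity classes of central configurations correspond to $O(3)$-orbits of critical points of
\begin{equation}\label{eq:W} W(x_1,\ldots,x_n)=\sum_{i<j}\frac1{|x_i-x_j|}+\frac n2\sum_i|x_i|^2. \end{equation}
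We denote by $\CC_n$ the number of these classes, again without labels. The finiteness of the number of planar classes, for arbitrary positive masses, is Smale's sixth problem \cite{Smale}.

Complete lists for equal masses are known for small $n$; see \cite{MZ} for the planar case. For large $n$, the classical Morse-theoretic estimates (see \cite{Albouy}) count labelled configurations, and little is left of them after division by $n!$. Configurations made of nested and twisted polygons have been studied extensively; see \cite{BC} and its references. Montaldi \cite{Montaldi} unified many such existence results by proving that every connected component of a space of symmetric configurations contains a central configuration. For equal masses in $\R^3$ this yields polynomially many. In particular, all words with the same number of twisted polygons lie in a single component. We know of no published superpolynomial lower bound for $\CC_n$ or for $\T_N$.

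Our construction distinguishes exponentially many of these words. In space there is no divisibility condition, because the bodies left over can be placed on the axis of symmetry. We obtain in Theorem \ref{thm:cc} that, for all large $n$,
\[ \CC_n\geq 2^{c\sqrt n}. \]

Throughout, $c$ and $C$ denote positive absolute constants, which may change from line to line. We use the principle of symmetric criticality \cite{Palais}: if a smooth function is invariant under a finite group, then a critical point of its restriction to the fixed point set is a critical point of the function.

\section{The symmetric case}
\subsection{Regular polygons}
We treat the two problems together. In the \emph{spherical case} let $\Sigma=S^2$, $r(t)=1/\cosh t$ and $z(t)=\tanh t$. In the \emph{spatial case} let $\Sigma$ be the horizontal plane through the origin, $r(t)=e^t$ and $z(t)=0$. In both cases put
\[ x(t,\theta)=\bigl(r(t)\cos\theta,\ r(t)\sin\theta,\ z(t)\bigr),\qquad w(t)=r(t)^{-1/2}. \]
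Then $r$ is the distance from the vertical axis, $|r'|\leq r$, and the area element of $\Sigma$ is $r^2\,dt\,d\theta$. A direct computation gives
\begin{equation}\label{eq:K}
\frac1{|x(t,\theta)-x(t',\theta')|}=w(t)w(t')K(t-t',\theta-\theta'),
\end{equation}
where $K(\tau,\theta)=(2\cosh\tau-2\cos\theta)^{-1/2}$.

The \emph{ring} of position $t\in\R$ and phase $\epsilon\in\{0,1\}$ is the regular $m$-gon with vertices $x(t,(2l+\epsilon)\pi/m)$, $0\leq l<m$. Its Coulomb energy is $m^2\sigma/r(t)$, where
\[ \sigma=\frac1{4m}\sum_{l=1}^{m-1}\frac1{\sin(\pi l/m)}=\frac{\log m}{2\pi}+O(1). \]
Define
\[ g_\epsilon(\tau)=\frac1m\sum_{l=0}^{m-1}K\Bigl(\tau,\frac{(2l+\epsilon)\pi}m\Bigr),\qquad g(\tau)=\frac1{2\pi}\int_{-\pi}^{\pi}K(\tau,\theta)\,d\theta. \]
The interaction of two rings is $m^2w(t)w(t')g_{|\epsilon-\epsilon'|}(t-t')$. The quantity $w(t)w(t')g(t-t')$ is the potential at $x(t,\theta)$ of a unit charge spread uniformly over the circle of position $t'$.

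\begin{lemma}\label{lemma:g}
We have $g(\tau)\geq e^{-|\tau|/2}$, and as $\tau\downarrow0$
\[ g(\tau)\sim\frac1\pi\log\frac1\tau,\qquad g'(\tau)\sim-\frac1{\pi\tau},\qquad g''(\tau)\sim\frac1{\pi\tau^2}. \]
Moreover $|g_\epsilon(\tau)-g(\tau)|\leq10e^{-m|\tau|}$ whenever $m|\tau|\geq1$.
\end{lemma}
\begin{proof}
Let $\tau>0$ and $a_j=4^{-j}\binom{2j}j$. Then $a_0=1$, $a_j\leq j^{-1/2}$ and $a_j^2\sim1/(\pi j)$. We have
\[ K(\tau,\theta)=e^{-\tau/2}\,|1-e^{-\tau+i\theta}|^{-1}=e^{-\tau/2}\Bigl|\sum_{j\geq0}a_je^{-j\tau+ij\theta}\Bigr|^2. \]
So for $l\geq0$ the Fourier coefficients of $K(\tau,\cdot)$ of order $\pm l$ equal
\[ \kappa_l=\sum_{j\geq0}a_ja_{j+l}\,e^{-(2j+l+1/2)\tau}. \]
Since $g=\kappa_0$, the assertions about $g$ follow from this series and its termwise derivatives. If $l\tau\geq1$, then
\[ \kappa_l\leq l^{-1/2}e^{-l\tau}\Bigl(1+\int_0^\infty y^{-1/2}e^{-2\tau y}dy\Bigr)\leq l^{-1/2}e^{-l\tau}(1+2\tau^{-1/2})\leq3e^{-l\tau}. \]
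Hence $|g_\epsilon-g|\leq2\sum_{p\geq1}\kappa_{pm}\leq 6e^{-m\tau}/(1-e^{-1})$.
\end{proof}

\subsection{A general construction}
Let $C_0$ be a large integer, to be fixed below; the constants $c,C$ do not depend on it. We assume that
\begin{equation}\label{eq:range} C_0k\leq m\leq e^k. \end{equation}
In particular $k\geq\log C_0$ is large, and $\sigma\leq Ck$.

Fix phases $\epsilon_1,\ldots,\epsilon_k$, and consider $k$ rings with these phases and with distinct positions $t_1,\ldots,t_k$, in any order. In the spherical case this is the whole configuration, and $N=mk$. In the spatial case we allow $mk\leq n<m(k+1)$. The remaining bodies are placed at $(0,0,\zeta)$ for $\zeta\in Z$, where $Z=-Z\subset\R$ has $n-mk$ elements. Let $\Omega$ be the open set of parameters: the $t_i$ and, in the spatial case, the positive elements of $Z$.

The function $E/m^2$, respectively $W/m^2$, restricts on $\Omega$ to
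\begin{equation}\label{eq:F}
F=\sum_{i<j}w(t_i)w(t_j)\,g_{|\epsilon_i-\epsilon_j|}(t_i-t_j)+\sum_iV(t_i)+F_0.
\end{equation}
In the spherical case $V=\sigma/r$ and $F_0=0$. In the spatial case
\[ V=\frac\sigma r+\frac n{2m}r^2+\frac1m\sum_{\zeta\in Z}\frac1{\sqrt{r^2+\zeta^2}},\qquad
m^2F_0=\sum_{\zeta<\zeta'}\frac1{\zeta'-\zeta}+\frac n2\sum_{\zeta}\zeta^2. \]

These configurations are invariant under the reflections in the vertical planes of longitudes $l\pi/m$, and in the spatial case also under the reflection in $\Sigma$. Every nearby configuration with the same symmetries is of the same form. Hence \emph{critical points of $F$ are critical points of $E$, respectively of $W$}.

The function $F$ stays bounded when two rings of different phases pass through each other, so we modify it at short range. Let $\chi:[0,\infty)\to[0,1]$ be continuous, equal to $0$ on $[0,1]$ and to $1$ on $[2,\infty)$. Let $\tilde F$ be obtained from \eqref{eq:F} by replacing $g_\epsilon$ with
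\[ \tilde g_\epsilon(\tau)=g(\tau)+\chi(m|\tau|)\bigl(g_\epsilon(\tau)-g(\tau)\bigr). \]
By Lemma \ref{lemma:g},
\begin{equation}\label{eq:beta}
|\tilde g_\epsilon-g|\leq\beta,\qquad\text{where}\quad \beta(\tau)=10e^{-m|\tau|}\,\mathbf 1_{\{m|\tau|\geq1\}}.
\end{equation}
All terms of $\tilde F$ are nonnegative. Moreover $V(t)\to\infty$ as $t\to\pm\infty$, $\tilde g_\epsilon(\tau)\to\infty$ as $\tau\to0$, and $F_0\to\infty$ when points of $Z$ collide or escape. So the sublevel sets of $\tilde F$ are compact subsets of $\Omega$.

We call a point of $\Omega$ \emph{almost optimal} if no change of a single $t_i$, however large, decreases $\tilde F$ by more than $1$.

\subsection{Separation of the rings}
We adapt the idea of Dahlberg's proof that energy minimizing points are well separated \cite{Dahlberg}: by superharmonicity, the potential at a point can be compared with its value slightly off the surface. We implement this by moving one ring to a random position, whose law is given by the following lemma.

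\begin{lemma}\label{lemma:nu}
Let $x_0=x(t_0,0)$, $r_0=r(t_0)$ and $0<\eta\leq c$. There is a probability measure $\nu$ on $\Sigma\cap B(x_0,r_0/2)$ such that:
\begin{enumerate}
\item[(a)] for every $y\in\Sigma$,
\[ \int\frac{d\nu(x)}{|x-y|}\leq\frac{1+C\eta}{(|x_0-y|^2+\eta^2r_0^2)^{1/2}}; \]
\item[(b)] $|\int(x-x_0)\,d\nu|\leq C\eta r_0$ and $\int|x-x_0|^2d\nu\leq C\eta r_0^2$;
\item[(c)] under $\nu$, the coordinate $t$ satisfies $|t-t_0|\leq1$ and has density at most $C\eta/(\eta^2+(t-t_0)^2)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Put $h=\eta r_0$. Let $p=(1-h)x_0$ in the spherical case and $p=x_0+(0,0,h)$ in the spatial case. For $y\in\Sigma$, the quantity $|p-y|^2$ equals $(1-h)|x_0-y|^2+h^2$, respectively $|x_0-y|^2+h^2$. In both cases
\begin{equation}\label{eq:py} |p-y|^2\geq(1-\eta)(|x_0-y|^2+h^2). \end{equation}
Let $\omega$ be the harmonic measure at $p$ of the unit ball, respectively of the upper half-space. By Poisson's formula, its density on $\Sigma$ depends only on $|x-x_0|$ and is at most $Ch(|x-x_0|^2+h^2)^{-3/2}$. So $\omega$ gives mass at most $C\eta$ to the complement of $B(x_0,r_0/2)$. Let $\nu$ be the normalized restriction of $\omega$ to this ball.

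The function $|\cdot-y|^{-1}$ is positive and superharmonic, so $\int|x-y|^{-1}d\omega(x)\leq|p-y|^{-1}$. Together with \eqref{eq:py} this gives (a).

The density bound gives $\int|x-x_0|^2d\nu\leq Chr_0$. By symmetry, the first moment vanishes in the spatial case. In the spherical case it is parallel to $x_0$ and has length $\frac12\int|x-x_0|^2d\nu$, and there $r_0\leq1$. This proves (b).

Finally, on the support of $\nu$ we have $r_0/2\leq r\leq3r_0/2$. So \eqref{eq:K} gives
\[ |x(t,\theta)-x_0|^2\geq\tfrac12r_0^2\bigl((t-t_0)^2+4\theta^2/\pi^2\bigr),\qquad|\theta|\leq\pi. \]
Hence $|t-t_0|\leq1$, and the density of $\nu$ with respect to $dt\,d\theta$ is at most $C\eta(\eta^2+(t-t_0)^2+\theta^2)^{-3/2}$. Integrating in $\theta$ gives (c).
\end{proof}

\begin{prop}\label{prop:sep}
Assume \eqref{eq:range} with $C_0$ large. At an almost optimal point we have, for every $i$,
\[ \min_{j\neq i}|t_i-t_j|\geq\frac ck\qquad\text{and}\qquad\sum_{j\neq i}w(t_i)w(t_j)\beta(t_i-t_j)\leq\frac C{\log(m/k)}. \]
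\end{prop}
\begin{proof}
Fix $i$ and write $t_0=t_i$, $r_0=r(t_0)$ and $\tau_j=t_0-t_j$. Sums over $j$ exclude $i$. Let $\eta=1/k$ and $\delta=1/\log(m/k)$, and let $\nu$ be the measure of Lemma \ref{lemma:nu}. Define
\[ U(t)=\sum_jw(t)w(t_j)g(t-t_j),\qquad B(t)=\sum_jw(t)w(t_j)\beta(t-t_j), \]
and
\[ H=U(t_0)+V(t_0),\qquad L(\tau)=\log\Bigl(1+\frac{\eta^2}{\tau^2}\Bigr),\qquad S=\frac1{r_0}\sum_{|\tau_j|\leq2}L(\tau_j). \]
By almost optimality and \eqref{eq:beta}, for all but finitely many $t$,
\begin{equation}\label{eq:opt} H\leq1+U(t)+V(t)+B(t)+B(t_0). \end{equation}
We will average this inequality in two ways. Note that $w(t_0)w(t_j)$ is comparable to $1/r_0$ when $|\tau_j|\leq2$, and that $w\leq\sqrt2\,w(t_0)$ on the support of $\nu$.

\smallskip
\emph{The main term.} We claim that
\begin{equation}\label{eq:main} \int(U+V)\,d\nu\leq H+C\eta H-cS. \end{equation}
Regard $V$ as a function on $\R^3$, through the distance $r$ from the axis. On $B(x_0,r_0/2)$ we have $|\nabla V|\leq CV(t_0)/r_0$ and $|\nabla^2V|\leq CV(t_0)/r_0^2$, because each of the positive summands of $V$ satisfies these bounds. Taylor's formula and (b) give $\int V\,d\nu\leq(1+C\eta)V(t_0)$.

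For $U$ we use (a), averaged over $y=x(t_j,\theta)$, together with the inequality
\[ \frac1d-\frac1{\sqrt{d^2+h^2}}\geq\frac{h^2}{2d(d^2+h^2)},\qquad d=|x_0-y|,\quad h=\eta r_0. \]
If $|\tau_j|\leq2$ and $|\tau_j|\leq\theta\leq\pi$, then $d\leq Cr_0\theta$. For such $j$ the average of the right-hand side over $\theta$ is therefore at least
\[ \frac c{r_0}\int_{|\tau_j|}^\pi\frac{\eta^2\,d\theta}{\theta(\theta^2+\eta^2)}=\frac c{2r_0}\bigl(L(\tau_j)-L(\pi)\bigr)\geq\frac c{6r_0}L(\tau_j). \]
Here we used $L(\pi)\leq\eta^2/\pi^2$ and $L(\tau_j)\geq\eta^2/5$. Thus $\int U\,d\nu\leq(1+C\eta)(U(t_0)-cS)$, and \eqref{eq:main} follows.

\smallskip
\emph{The error term.} We claim that
\begin{equation}\label{eq:error} B(t_0)+\int B\,d\nu\leq C\delta S+CH/m. \end{equation}
If $|\tau_j|>2$ and $|t-t_0|\leq1$, then
\[ \beta(t-t_j)\leq10e^{-m(|\tau_j|-1)}\leq10e^{1-m}g(\tau_j) \]
by Lemma \ref{lemma:g}. These indices contribute at most $CH/m$.

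Now let $|\tau_j|\leq2$. If $m|\tau|\geq1$, concavity of the logarithm gives $L(\tau)\geq(m\tau)^{-2}\log(1+m^2\eta^2)$. Hence $\beta(\tau_j)\leq10\delta L(\tau_j)$. Next, since $m\eta\geq1$,
\[ \eta^2+\tau_j^2\leq2\bigl(\eta^2+(t-t_0)^2\bigr)\bigl(1+m^2(t-t_j)^2\bigr). \]
So (c) gives
\[ \int\beta(t-t_j)\,d\nu\leq\frac{C\eta}{\eta^2+\tau_j^2}\int_\R(1+m^2y^2)e^{-m|y|}dy\leq\frac C{m\eta}L(\tau_j)\leq C\delta L(\tau_j). \]
This proves \eqref{eq:error}.

\smallskip
\emph{Conclusion.} Integrate \eqref{eq:opt} against $\nu$ and use \eqref{eq:main} and \eqref{eq:error}. We get $cS\leq1+C\eta H+C\delta S$. Since $\delta\leq1/\log C_0$ is small,
\begin{equation}\label{eq:S} S\leq C(1+H/k). \end{equation}
Next integrate \eqref{eq:opt} over $t\in[0,1]$. Each summand of $U$ has integral at most $C$, since a bounded charge density on a fixed compact piece of $\Sigma$ has bounded potential. Each summand of $B$ is at most $C$ on $[0,1]$, since $w(t_j)\leq w(t)e^{|t-t_j|/2}$. Also $V\leq Ck$ on $[0,1]$. Therefore
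\[ H\leq Ck+B(t_0)\leq Ck+CH/k, \]
by \eqref{eq:error} and \eqref{eq:S}. As $k$ is large, this gives $H\leq Ck$, and then $S\leq C$.

We also have $r_0\leq C$. This is clear in the spherical case, and in the spatial case it follows from $kr_0^2/2\leq V(t_0)\leq H$. Hence $L(\tau_j)\leq C$ whenever $|\tau_j|\leq2$, which is the first assertion. Finally \eqref{eq:error} gives $B(t_0)\leq C\delta+Ck/m\leq C\delta$, which is the second.
\end{proof}

\subsection{Words and lower bound}
The \emph{word} of a configuration of rings is the element of $\{0,1\}^k$ obtained by reading the phases in order of increasing position.

\begin{thm}\label{thm:rings}
There is an integer $C_0$ such that the following holds whenever $C_0k\leq m\leq e^k$.
\begin{enumerate}
\item $\T_{mk}\geq2^{k/2}$.
\item $\CC_n\geq2^{k/2}$ for $mk\leq n<m(k+1)$. If $n=mk$ or $n=mk+1$, this bound is attained by planar central configurations alone.
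\end{enumerate}
\end{thm}
\begin{proof}
For $u,v\in\{0,1\}^k$, let $\ell(u,v)$ be $k$ minus the length of a longest common subsequence of $u$ and $v$. Moving one letter of $v$ to another place changes $\ell(u,v)$ by at most $1$.

Fix a target $u\in\{0,1\}^k$ and take the phases $\epsilon_i=u_i$. For $P\in\Omega$ let $v(P)$ be its word. The function
\[ P\longmapsto\tilde F(P)+\ell(u,v(P)) \]
attains its minimum at some $P_u\in\Omega$, because the second term is bounded and locally constant. The point $P_u$ is almost optimal. By Proposition \ref{prop:sep}, its positions are at least $c/k>2/m$ apart if $C_0$ is large. So $\tilde F=F$ near $P_u$, and $P_u$ is a critical point of $F$.

We show that $v(P_u)$ is close to $u$. Let $P^*$ minimize $\tilde F$; it too is almost optimal. Let $P'$ be obtained from $P^*$ by sorting $t_1,\ldots,t_k$ increasingly, so that $v(P')=u$. If every $\tilde g_\epsilon$ is replaced by $g$, then $\tilde F$ becomes a symmetric function of the $t_i$. Hence, by \eqref{eq:beta} and Proposition \ref{prop:sep} applied to $P^*$,
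\[ \ell(u,v(P_u))\leq\tilde F(P')-\tilde F(P_u)\leq\tilde F(P')-\tilde F(P^*)\leq\frac{Ck}{\log C_0}\leq\frac k{100} \]
for $C_0$ large.

Put $l=\lfloor k/100\rfloor$. For a given $v$, every $u$ with $\ell(u,v)\leq l$ is obtained from $v$ by deleting $l$ letters and inserting $l$ letters. There are at most $\binom kl^22^l\leq2^{k/4}$ such $u$. So the critical points $P_u$ realize at least $2^{3k/4}$ different words.

It remains to pass to congruence classes. A finite subgroup of $SO(3)$ has at most one axis of order greater than $5$. So an element of $O(3)$ that maps one of our configurations to another preserves the vertical axis. It maps rings to rings, and it preserves or reverses their order. It also preserves the relation of having the same phase, since this means having the same set of longitudes. Thus each class accounts for at most four words, and there are at least $2^{3k/4-2}\geq2^{k/2}$ classes. If $n-mk\leq1$, then $Z\subset\{0\}$ and the configurations are planar.
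\end{proof}

\section{The case of an arbitrary number of charges}
In this section $\Sigma=S^2$ and $N\to\infty$. Put $b=\lceil N^{1/3}/\log^2N\rceil$, choose $a\in\{b,b+1\}$ with the parity of $N$, and write
\[ N=2m+a+2b,\qquad M=a+b,\qquad\Lambda=\log m. \]
Thus $m\sim N/2$ and $\sigma\sim\Lambda/(2\pi)$. All configurations will be symmetric under the reflection in the equator. They consist of two almost regular $m$-gons and, between them, $a$ single charges on the equator and $b$ mirror pairs. The polygons are unstable, so we determine them by a Lyapunov--Schmidt reduction and minimize only over the other charges.

\subsection{Two large polygons}
For $\tau>0$ and a small vector $\xi=(u_j,v_j)_{j\in\mathbb Z/m}$, let $R(\xi)$ be the energy of the $2m$ points
\[ x(\pm t_j,\theta_j),\qquad t_j=\tau+u_j,\quad\theta_j=2\pi j/m+v_j. \]
By \eqref{eq:K},
\begin{equation}\label{eq:R}
\begin{split}
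R(\xi)={}&\sum_{i\neq j}w(t_i)w(t_j)K(t_i-t_j,\theta_i-\theta_j)\\
&+\sum_{i,j}w(t_i)w(t_j)K(t_i+t_j,\theta_i-\theta_j).
\end{split}
\end{equation}
We will use repeatedly that, for $|y|\leq1$ and $|\theta|\leq\pi$, the derivatives of $K$ of order $p\leq3$ at $(y,\theta)$ are $O((y^2+\theta^2)^{-(p+1)/2})$.

We have $R(0)=m^2\cosh\tau\,(2\sigma+g_0(2\tau))$. When $\tau$ is comparable to $\Lambda^{-1/2}$, the Riemann sums $g_0,g_0',g_0''$ differ from $g,g',g''$ at $2\tau$ by $O(\Lambda^2/m)$. By Lemma \ref{lemma:g}, the derivative of $R(0)/m^2$ with respect to $\tau$ is then
\[ (1+o(1))\frac{\Lambda\tau}\pi-(1+o(1))\frac1{\pi\tau}. \]
It vanishes at some $\tau\sim\Lambda^{-1/2}$, which we now fix. By symmetric criticality, $DR(0)=0$.

Let $X$ be the space of those $\xi$ with $\sum_jv_j=0$. Put $d_l=2|\sin(\pi l/m)|$ and give $X$ the Euclidean norm
\[ \|\xi\|^2=\frac\sigma m\sum_j|\xi_j|^2+\frac1{m^2}\sum_{i\neq j}\frac{|\xi_i-\xi_j|^2}{d_{i-j}^3}. \]
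We identify Hessians with operators on $X$ by means of this norm.

\begin{lemma}\label{lemma:hess}
For large $N$, the operator $m^{-2}D^2R(0)$ on $X$ is invertible, and its inverse has norm at most $C$.
\end{lemma}
\begin{proof}
Write $\xi_j=\sum_q\hat\xi_qe^{2\pi iqj/m}$, with $-m/2<q\leq m/2$. Then
\[ \|\xi\|^2=\sum_q(\sigma+A_q)|\hat\xi_q|^2,\qquad A_q=\frac1m\sum_{l=1}^{m-1}\frac{d_{ql}^2}{d_l^3}. \]
Note that $\frac1m\sum_l1/d_l=2\sigma$. For fixed $q$ we have $d_{ql}^2=q^2d_l^2+O(d_l^4)$, so $A_q=2\sigma q^2+O(1)$. For every $q\neq0$, the terms with $l\leq m/(2|q|)$ give
\begin{equation}\label{eq:Aq} A_q\geq cq^2\log(m/|q|)\geq c|q|\sigma. \end{equation}

By cyclic symmetry, the quadratic part of the Taylor expansion of $R/(m^2\cosh\tau)$ is $\sum_q\hat\xi_q^{\,*}H_q\hat\xi_q$, with Hermitian $2\times2$ matrices $H_q$. We estimate the contributions of the two sums in \eqref{eq:R} to $H_q$.

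In the first sum write $d=d_{i-j}$. Up to terms of third order,
\[ \frac{w(t_i)w(t_j)}{\cosh\tau}=1+\frac{\tanh\tau}2(u_i+u_j)+\Bigl(\frac14+O(\tau^2)\Bigr)(u_i^2+u_j^2) \]
and
\[ K=\frac1d+O(d^{-2})(v_i-v_j)-\frac{(u_i-u_j)^2}{2d^3}+\Bigl(\frac1{d^3}-\frac1{8d}\Bigr)(v_i-v_j)^2. \]
So the first sum contributes the diagonal entries
\[ \sigma-\tfrac12A_q+O(\sigma\tau^2)\qquad\text{and}\qquad A_q+O(\min\{\sigma,q^2\}). \]
Its off-diagonal entries are at most $C\tau\frac1m\sum_ld_{ql}/d_l^2\leq C\tau\sqrt{\sigma A_q}$ in modulus, by the Cauchy--Schwarz inequality.

In the second sum, the moduli of the second derivatives of $K$ at the points $(2\tau,2\pi l/m)$ have average $O(\tau^{-2})=O(\sigma)$. Hence this sum contributes $O(\sigma)$, uniformly in $q$. For derivatives of order at most one the average is $O(\tau^{-1})=o(\sigma)$. For fixed $q$, the same holds for second derivatives multiplied by $d_{ql}\leq|q|d_l$. Thus, for fixed $q$ and up to $o(\sigma)$, only the term $\frac12\partial_1^2K\cdot(u_i+u_j)^2$ remains, and in it we may replace $u_j$ by $u_i$. It contributes $2g_0''(2\tau)\sim1/(2\pi\tau^2)\sim\sigma$ to the first diagonal entry.

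Altogether, uniformly in $q$,
\[ H_q=\operatorname{diag}(-\tfrac12A_q,\,A_q)+O(\sigma)+o(A_q), \]
and for each fixed $q$,
\[ H_q=\sigma\operatorname{diag}(2-q^2,\,2q^2)+o(\sigma). \]
By \eqref{eq:Aq} and the first formula, the singular values of $H_q$ are at least $c(\sigma+A_q)$ once $|q|$ exceeds an absolute constant. Since $q^2\neq2$, the second formula gives the same bound for the remaining $q\neq0$. For $q=0$ only the first entry is relevant, because $\hat v_0=0$ on $X$, and this entry is $2\sigma+o(\sigma)$.
\end{proof}

\subsection{The reduced energy}
Let $Y$ be a symmetric configuration of $a+2b$ charges in the band $|t|<\tau/2$. Let $I(\xi,Y)$ be its interaction with the two polygons, so that the total energy is $R(\xi)+I(\xi,Y)+E(Y)$. If the polygons were uniformly charged circles, their potential would be
\[ \Phi(t)=m\,w(t)w(\tau)\bigl(g(\tau-t)+g(\tau+t)\bigr). \]
This function is even. By Lemma \ref{lemma:g} we have $\Phi''\geq cm\Lambda$ on the band, so
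\begin{equation}\label{eq:Phi} \Phi'(t)\geq cm\Lambda t\qquad\text{for }0\leq t<\tau/2. \end{equation}

\begin{lemma}\label{lemma:red}
For large $N$ there is a smooth map $Y\mapsto\xi(Y)\in X$ such that $\xi(Y)$ is a critical point of $R+I(\cdot,Y)$ on $X$. Consecutive vertices of the resulting polygons are at distance at most $7/m$, and $\max_j|u_j|=o(\tau)$. The total energy at $\xi(Y)$ has the form
\[ \hat E(Y)=E(Y)+\sum_{y\in Y}\Phi(t(y))+Q(Y), \]
where the first derivatives of $Q$ with respect to the coordinates of the charges are at most $CM\Lambda^3$ in modulus.
\end{lemma}
\begin{proof}
Let $[\xi]=\max_j|\xi_j|+\max_{i\neq j}|\xi_i-\xi_j|/d_{i-j}$. The definition of the norm gives $|\xi_{j+1}-\xi_j|\leq Cm^{-1/2}\|\xi\|$ and $|\xi_j|\leq m^{1/2}\|\xi\|$. Therefore
\begin{equation}\label{eq:lip} [\xi]\leq C\sqrt m\,\|\xi\|. \end{equation}

Suppose that $[\xi]\leq c\tau$. Along the segment from $0$ to $\xi$, the third derivative in the directions $(\xi,\zeta,\zeta)$ of a term of the first sum in \eqref{eq:R} is at most
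\[ C[\xi]\left(\frac{|\zeta_i|^2+|\zeta_j|^2}{d_{i-j}}+\frac{|\zeta_i-\zeta_j|^2}{d_{i-j}^3}\right) \]
in modulus. For a term of the second sum the bound is $C[\xi]\tau^{-4}(|\zeta_i|^2+|\zeta_j|^2)$. The charges of $Y$ are at distance at least $c\tau$ from the polygons, and $\sum_j|\zeta_j|\leq m\|\zeta\|$. So the function $G=m^{-2}(R+I(\cdot,Y))$ satisfies
\[ \|DG(0)\|\leq\frac{CM\Lambda}m,\qquad\|D^2G(\xi)-m^{-2}D^2R(0)\|\leq C\Lambda^2[\xi]+\frac{CM\Lambda^{3/2}}m. \]

On the ball $\|\xi\|\leq C'M\Lambda/m$, with $C'$ a large constant, \eqref{eq:lip} gives $[\xi]=O(m^{-1/6})$. So the second bound is $o(1)$ there. By Lemma \ref{lemma:hess}, the map
\[ \xi\longmapsto\xi-\bigl(m^{-2}D^2R(0)\bigr)^{-1}DG(\xi) \]
is a contraction of this ball into its interior. Its fixed point $\xi(Y)$ is a nondegenerate critical point of $G$, and hence depends smoothly on $Y$. The assertions about the vertices follow from $[\xi]=O(m^{-1/6})$.

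Since $\xi(Y)$ is critical, the derivative of $Q$ with respect to a charge $y$ is that of $I(\xi,Y)-\sum_y\Phi(t(y))$ at fixed $\xi=\xi(Y)$. Replacing $\xi$ by $0$ changes this derivative by at most $C\tau^{-3}\sum_j|\xi_j|\leq CM\Lambda^{5/2}$. At $\xi=0$ it is the error of a Riemann sum, which is at most $C\tau^{-3}$.
\end{proof}

\subsection{Necklaces on the equator}
\begin{thm}\label{thm:allN}
For all sufficiently large $N$ we have $\T_N\geq2^{N^{1/3}/\log^2N}$.
\end{thm}
\begin{proof}
Put $\rho=N^{-1/3}$, so that $M\leq C/(\rho\Lambda^2)$ and $m\rho\sim\rho^{-2}/2$. Fix a set $J\subset\{1,\ldots,M\}$ with $b$ elements. We let $Y$ consist of $M$ \emph{sites}: a single charge $x(0,\alpha_i)$ for each $i\notin J$, and a pair $x(\pm s_i,\alpha_i)$ for each $i\in J$. With $\alpha_{M+1}=\alpha_1+2\pi$, we impose the constraints
\[ \gamma_i:=\alpha_{i+1}-\alpha_i\geq\rho,\qquad0<s_i\leq\rho/10. \]
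Since $\hat E\to\infty$ as $s_i\to0$, the function $\hat E$ attains its minimum under these constraints. We show that none of them is an equality at a minimizer.

Suppose that $s_i=\rho/10$. The force exerted on a charge of site $i$ by the rest of $Y$ is at most $C\sum_{l\geq1}(l\rho)^{-2}$. By \eqref{eq:Phi} and Lemma \ref{lemma:red},
\[ \partial_{s_i}\hat E\geq cm\Lambda\rho-C\rho^{-2}-CM\Lambda^3>0. \]
So decreasing $s_i$ lowers $\hat E$, a contradiction.

Suppose that $\gamma_i=\rho$. Keep $\alpha_1$ and all the $s_j$ fixed, and vary the gaps with velocities
\[ \dot\gamma_i=2\pi-M\rho\geq\pi,\qquad\dot\gamma_j=-(\gamma_j-\rho)\quad(j\neq i). \]
This preserves $\sum_j\gamma_j=2\pi$ and the constraints, and $|\dot\alpha_j|\leq2\pi$ for all $j$. The angular distance $\theta\in(0,\pi]$ of any two sites satisfies $\dot\theta\geq-\theta$. Their interaction is a decreasing function of $\theta$, with derivative at most $C\theta^{-2}$ in modulus. It therefore increases at rate at most $C/\theta$. Since all gaps are at least $\rho$, these rates add up to at most $CM(\log M)/\rho$. On the other hand, the interaction of the sites $i$ and $i+1$ decreases at rate at least $c\rho^{-2}$. The terms $\Phi(t(y))$ do not change. So the rate of change of $\hat E$ is at most
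\[ -\frac c{\rho^2}+\frac{CM\Lambda}\rho+CM^2\Lambda^3\leq-\frac c{\rho^2}+\frac C{\rho^2\Lambda}<0, \]
again a contradiction.

Thus the minimizer $Y$ is a critical point of $\hat E$. At $(\xi(Y),Y)$, the derivative of the total energy vanishes along $X$ and along all the $\alpha_i$ and $s_i$. It also vanishes along the rotation of the whole configuration about the vertical axis. These directions span all variations that are symmetric in the equator. By symmetric criticality we have found an equilibrium of $N$ charges.

It remains to count congruence classes. Each vertex of the polygons has at least two other charges within distance $\rho/3$, each charge of a pair has exactly one, and each single charge has none. A congruence between two of our equilibria respects these three types. It therefore preserves the equatorial plane, which is spanned by the single charges. So a congruence class determines $J$ up to the $2M$ rotations and reflections of the cycle $1,\ldots,M$. Since $M\in\{2b,2b+1\}$, for large $N$ we get
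\[ \T_N\geq\frac1{2M}\binom Mb\geq2^b.\qedhere \]
\end{proof}

\section{Asymptotics}
We now choose the parameters in Theorem \ref{thm:rings}, with $C_0$ fixed as in that theorem.

\begin{thm}\label{thm:cc}
There is $c>0$ such that, for all sufficiently large $n$, there are at least $2^{c\sqrt n}$ central configurations of $n$ equal masses in $\R^3$, up to similarity and relabelling.
\end{thm}
\begin{proof}
Take $m=\lceil\sqrt{C_0n}\,\rceil$ and $k=\lfloor n/m\rfloor$. Then $mk\leq n<m(k+1)$, $C_0k\leq m$ and $k\sim\sqrt{n/C_0}$. In particular $m\leq e^k$ for large $n$, and Theorem \ref{thm:rings} applies.
\end{proof}

\begin{cor}\label{cor:thomson}
There are $c,C>0$ such that, for all sufficiently large $y$, the interval $[y,y+Cy^{1/4}]$ contains an integer $N$ with
\[ \T_N\geq2^{c\sqrt N}. \]
For the same $N$ there are at least $2^{c\sqrt N}$ classes of planar central configurations of $N$ equal masses.
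\end{cor}
\begin{proof}
Let $p=\lceil\sqrt{y/C_0}\,\rceil$ and $q=\lfloor\sqrt{p^2-y/C_0}\rfloor=O(y^{1/4})$. Take $k=p-q$, $m=C_0(p+q)$ and $N=mk=C_0(p^2-q^2)$. Then $0\leq N-y\leq C_0(2q+1)$ and $k\sim\sqrt{N/C_0}$. For large $y$ we have $C_0k\leq m\leq e^k$, and both assertions follow from Theorem \ref{thm:rings}.
\end{proof}

\begin{thebibliography}{99}
\bibitem{Albouy} A. Albouy, \emph{Are Palmore's ``ignored estimates'' on the number of planar central configurations correct?}, Qual. Theory Dyn. Syst. 14 (2015), 403--406.
\bibitem{AFDLV} P. Amore, V. Figueroa, E. Diaz, J. A. L\'opez and T. Vincent, \emph{Exploring the energy landscape of the Thomson problem: local minima and stationary states}, arXiv:2506.08398.
\bibitem{BC} E. Barrab\'es and J. M. Cors, \emph{On central configurations of twisted crowns}, arXiv:1612.07135.
\bibitem{CGS} M. Calef, W. Griffiths and A. Schulz, \emph{Estimating the number of stable configurations for the generalized Thomson problem}, arXiv:1504.00637.
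\bibitem{CS} F. Cl\'ement and S. Steinerberger, \emph{Many critical points for discrete Riesz energy on $\mathbb T^2$}, arXiv:2512.23018.
\bibitem{Dahlberg} B. E. J. Dahlberg, \emph{On the distribution of Fekete points}, Duke Math. J. 45 (1978), 537--542.
\bibitem{EH} T. Erber and G. M. Hockney, \emph{Complex systems: equilibrium configurations of $N$ equal charges on a sphere $(2\leq N\leq112)$}, Adv. Chem. Phys. 98 (1997), 495--594.
\bibitem{MZ} M. Moczurad and P. Zgliczy\'nski, \emph{Central configurations in planar $n$-body problem with equal masses for $n=5,6,7$}, Celestial Mech. Dynam. Astronom. 131 (2019), article 46.
\bibitem{Montaldi} J. Montaldi, \emph{Existence of symmetric central configurations}, Celestial Mech. Dynam. Astronom. 122 (2015), 405--418.
\bibitem{Palais} R. S. Palais, \emph{The principle of symmetric criticality}, Comm. Math. Phys. 69 (1979), 19--30.
\bibitem{Smale} S. Smale, \emph{Mathematical problems for the next century}, Math. Intelligencer 20 (1998), no.~2, 7--15.
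\bibitem{Thomson} J. J. Thomson, \emph{On the structure of the atom}, Philos. Mag. (6) 7 (1904), 237--265.
\end{thebibliography}

\end{document}
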